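\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathbb W}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[BvM by integration by parts]{The Bernstein--von Mises theorem for the Schr\"odinger equation: a proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solution of the boundary value problem
$$\frac{\Delta}{2}u-fu=0 \text{ in } \OO\subset\RR^d,\qquad u=g \text{ on }\partial\OO,$$
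is observed in small Gaussian white noise, and the logarithm of the unknown potential $f$ is given a uniform wavelet prior. A short proof is presented of Nickl's theorem that the posterior distribution is asymptotically Gaussian, with efficient covariance, in the dual of a H\"older space of order $\alpha$. The posterior is compared with its limit directly, by applying the divergence theorem on the support of the prior along a Gaussian interpolation. The same argument gives a rate in Wasserstein distance, admits rougher potentials, and lowers the requirement $\alpha>2+3d/2$ to $\alpha>2+d/2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Bayesian treatment of an inverse problem \cite{S10} produces error bars along with a reconstruction. A Bernstein--von Mises theorem explains when these error bars can be trusted by someone who does not believe in the prior: for small noise, the posterior distribution fluctuates about its centre according to the Gaussian law with which that centre fluctuates about the truth. In infinite dimensions this can fail for strong norms \cite{F99}, but Castillo and Nickl \cite{CN13,CN14} showed that it can be recovered for norms weak enough to accommodate the Gaussian limit.

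Nickl \cite{N20} proved such a theorem for a \emph{non-linear} inverse problem, the recovery of the potential $f$ in the Schr\"odinger equation from a noisy observation $Y$ of the solution $u_f$. His proof first obtains contraction rates from tests built on a least squares estimator. It then localises the posterior and studies Laplace transforms of linear functionals, in the manner of \cite{CN14,CR15}. This calls for a uniform expansion of the likelihood, with several chaining bounds, and for changes of variables at two resolutions. Convergence of marginals, tightness and convergence of moments are then established in turn. We know of no other proof for this prior. The Laplace transform method also underlies the later results for Gaussian priors, both for fixed functionals (\cite{MNP21}, \cite[Chapter 4]{N23}) and in function space \cite{GK20,N24}. Koers, Szab\'o and van der Vaart \cite{KSV24} make the problem linear by placing the prior on $\Delta u_f$ instead. They obtain rates and coverage, and leave the Bernstein--von Mises property of their construction open.

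The purpose of this article is to give a direct proof of the theorem of \cite{N20}. An exact identity reduces it to showing that, under the posterior, the rescaled residual $Z=(u_f-Y)/\eps$ resembles a white noise. We rotate $Z$ into an independent white noise and differentiate the expectation of a Lipschitz function along the way. Then we integrate by parts, once under the posterior and once under the Gaussian law. The second order terms cancel exactly. What remains is an approximation error and a flux through the boundary of the box that supports the prior, and this flux is dominated by that of the radial vector field centred at the truth. The comparison takes place in function space and in Wasserstein distance, so marginals, tightness and the posterior mean need no separate treatment. Only the first derivative of the likelihood is used, and there are no tests, entropy bounds or localisation. Apart from the definition of the wavelet basis and textbook facts about it, the external results we rely on are the classical ones listed in the Appendix.

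The closest work in method is that of Rosa \cite{R26}, who combines the divergence theorem under the posterior with Stein's method \cite{S72}. He proves quantitative Bernstein--von Mises theorems for real-valued functionals, using smooth cut-offs to avoid boundary terms, with applications to direct white noise and histogram models. The rotation we use is the one of Maurey and Pisier \cite{P86}, and pairing an interpolation with integration by parts is a familiar device in normal approximation \cite{NP12}. Our radial field is the infinitesimal form of the shrinkage towards the truth in \cite{N20}, which goes back to \cite{N07}. The identity (\ref{exact}) and the use of a dual Sobolev norm of order two are also taken from \cite{N20}, the prior mass argument in Lemma \ref{contr} is of the usual kind \cite{GGV00}, and the Wasserstein distance is used to handle posterior means in \cite{N24}. What we add is the flux inequality of Lemma \ref{flux} and the function space comparison of Proposition \ref{rot}.

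The shorter proof also gives a stronger result. In particular, it shows that the prior of \cite{N20} itself attains the smoothness threshold $\alpha>2+d/2$ of the limit law. Whether some prior does so was posed there as an open question; see Remark \ref{compare}.

\section{The Schr\"odinger equation with noisy data}

Throughout, $\OO\subset\RR^d$, $d\ge2$, is a bounded $C^\infty$-domain and $s>d/2$ is an integer, so that $s\ge2$. The boundary values are given by a known function $g\in C^{s+2}(\bar\OO)$ with $g\ge g_{\min}>0$. For a positive potential $f\in C^s(\bar\OO)$ put $S_f=\Delta/2-f$ and let $u_f$ be the solution of
\begin{equation}\label{pde}
S_fu=0\text{ in }\OO,\qquad u=g\text{ on }\partial\OO.
\end{equation}
We write $S_f^{-1}$ for the inverse of $S_f$ under zero boundary conditions; see Section \ref{ell} for existence and regularity.

Denote the norm and inner product of $L^2(\OO)$ by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The observation is
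\begin{equation}\label{model}
Y=u_f+\eps\WW,
\end{equation}
where $\eps>0$ and $\WW$ is a white noise, that is, a centred Gaussian process indexed by $L^2(\OO)$ with $E\,\WW(q)\WW(q')=\langle q,q'\rangle$. A prior $\Pi$ for $f$ leads to the posterior
\begin{equation}\label{post}
d\Pi(f|Y)\propto\exp\Big\{\frac{Y(u_f)}{\eps^2}-\frac{\|u_f\|^2}{2\eps^2}\Big\}\,d\Pi(f).
\end{equation}
We study it as $\eps\to0$ under the law $P^Y_{f_0}$ of data generated by a fixed potential $f_0$, and abbreviate $u_0=u_{f_0}$, $S_0=S_{f_0}$.

\section{The prior distribution}

\subsection{Notation}

The Sobolev and H\"older spaces on $\OO$ are denoted by $H^k$ and $C^t$. For integer $t$ the latter consists of the functions with bounded, uniformly continuous derivatives up to order $t$. The subspace of $H^1$ with zero trace is $H^1_0$, and $C^t_K$ is the subspace of $C^t$ of functions supported in a compact set $K\subset\OO$. A function $q\in L^2$ is identified with the functional $\langle q,\cdot\rangle$. Constants implicit in $\lesssim$ and $\simeq$ never depend on $\eps$.

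\subsection{The wavelet basis}

We work with the orthonormal basis $\{\Phi_\lambda\}$ of $L^2(\OO)$ used in \cite[Section 3.2]{N20}, which comes from \cite[Theorem 2.33]{T08}. An index $\lambda=(l,r)$ consists of a level $l\ge-1$ and one of $O(2^{ld})$ positions $r$. The \emph{interior} elements are $S$-regular Daubechies wavelets supported in $\OO$. Every other element of level $l$ is supported within distance $O(2^{-l})$ of $\partial\OO$, and is a combination, with bounded coefficients, of boundedly many neighbouring Daubechies functions of that level. At each level the supports have bounded overlap. For $S>2$, $0<t<S$ and any fixed compact set $K'\subset\OO$ one has
\begin{align}
\sup_{x\in\OO}\sum_r|D^i\Phi_{l,r}(x)|&\lesssim2^{l(|i|+d/2)}, && |i|\le S,\label{w1}\\
|\langle w,\Phi_{l,r}\rangle|&\lesssim2^{-l(t+d/2)}\|w\|_{C^t}, && w\in C^t_{K'},\label{w2}\\
\sum_{(l,r)\text{ interior}}2^{4l}\langle q,\Phi_{l,r}\rangle^2&\lesssim\|q\|_{H^2}^2, && q\in H^2.\label{w3}
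\end{align}
The first bound holds by scaling. The other two are the standard coefficient estimates on $\RR^d$ (\cite{M92}, \cite[Chapter 4]{GN16}), applied to the zero extension of $w$ and to a Sobolev extension of $q$. Only finitely many non-interior elements meet $K'$, and these are absorbed by the constant in (\ref{w2}).

\subsection{A uniform distribution on a box}

For $J\in\mathbb N$ let $\Lambda$ be the set of indices of level at most $J$. Let $V_J$ be the span of the corresponding wavelets, viewed as a Euclidean space with the $L^2$ inner product, and let $P_J$ be the orthogonal projection onto it. With $a_\lambda=2^{-l(s+d/2)}\max(l,1)^{-2}$ and a fixed $B>0$, define
$$|v|_a=\max_{\lambda\in\Lambda}\frac{|\langle v,\Phi_\lambda\rangle|}{a_\lambda},\qquad \Theta=\{\ph\in V_J:|\ph|_a\le B\}.$$
The prior $\Pi$ of \cite{N20} is the law of
\begin{equation}\label{prior}
f=e^\ph,\qquad \ph\text{ uniformly distributed on the box }\Theta.
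\end{equation}
We use the letter $\Pi$ for the law of $\ph$ as well.

\section{A Bernstein--von Mises theorem in Wasserstein distance}

\subsection{The limiting Gaussian measure}

Fix a compact set $K\subset\OO$ and let $\BB=(C^\alpha_K)^*$ carry the dual norm. For a test function $\psi\in C^\alpha_K$ put
$$T\psi=S_0(\psi/u_0).$$

\begin{proposition}\label{gauss}
Let $f_0\in C^s(\bar\OO)$ be positive and $\alpha>2+d/2$. The process $(\WW(T\psi):\psi\in C^\alpha_K)$ has a version $X$ which is a tight Borel random element of $\BB$.
\end{proposition}

The law $\mathcal N_{f_0}$ of $X$ is the centred Gaussian measure with covariance $\langle T\psi,T\psi'\rangle$. It was constructed in \cite[Section 4]{N20} and identified there as the information bound for estimating $f$. We prove the proposition again, by a series expansion that is needed later.

\subsection{The main result}

As in \cite{N20}, the truth is assumed to keep away from the faces of the box.

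\begin{condition}\label{cond}
The prior is (\ref{prior}), with an integer $s>d/2$, wavelets of regularity $S>s+2$, and $2^J\simeq\eps^{-2/(2s+4+d)}$. The function $\ph_0=\log f_0\in C^s$ has compact support in $\OO$, and there is $b>0$ such that $|\langle\ph_0,\Phi_\lambda\rangle|\le(B-b)a_\lambda$ for all $\lambda$.
\end{condition}

All laws on $\BB$ that occur below have finite first moments and are carried by one separable subspace. We compare them in the Wasserstein distance
$$W_1(\mu,\nu)=\sup\Big\{\Big|\int G\,d(\mu-\nu)\Big|:\ G:\BB\to\RR\text{ is $1$-Lipschitz}\Big\},$$
which dominates the bounded Lipschitz metric $\beta_\BB$.

\begin{theorem}\label{main}
Assume Condition \ref{cond}. Let $f$ be drawn from the posterior (\ref{post}) and let $\bar f=E^\Pi[f|Y]$. For every compact $K\subset\OO$ and every $\alpha>2+d/2$ we have, as $\eps\to0$,
\begin{equation}\label{bvm}
W_1\big(\mathcal L(\eps^{-1}(f-\bar f)\,|\,Y),\,\mathcal N_{f_0}\big)\to0\quad\text{in $P^Y_{f_0}$-probability},
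\end{equation}
and $\eps^{-1}(\bar f-f_0)$ converges in law to $\mathcal N_{f_0}$ in $(C^\alpha_K)^*$ under $P^Y_{f_0}$. If moreover $\alpha<s+2$, the distance in (\ref{bvm}) is
$$O_{P^Y_{f_0}}\big(\eps^{(2\alpha-4-d)/(2s+4+d)}\log^3(1/\eps)\big).$$
\end{theorem}

\begin{remark}\label{compare}
The main theorem of \cite[Section 5]{N20} asserts these two limits, with $\beta_\BB$ in place of $W_1$, for $s>\max(2+d/2,d)$, $S>s+2+d$ and $\alpha>2+3d/2$. It is therefore contained in Theorem \ref{main}. The remark that follows it in \cite{N20} suggests that $\alpha>2+3d/2$ is needed for this prior. The extra $d$ derivatives arise there from estimating the $O(2^{ld})$ wavelets of a level one by one. In Step IV below they enter together, through a single function whose H\"older norms do not grow with their number. The threshold $2+d/2$ cannot be lowered: for smaller $\alpha$ the limit process is unbounded on the unit ball of $C^\alpha_K$ whenever $K$ has interior points and $s>2+d/2$, see \cite[Section 4.3]{N20}.
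\end{remark}

\section{Proofs}

For $\alpha'<\alpha$ the restriction map $(C^{\alpha'}_K)^*\to(C^\alpha_K)^*$ is bounded and linear. So in both results we may assume that $\alpha<s+2$, that is,
$$\gamma:=\alpha-2\in(d/2,s).$$
We take $J$ large and use the scales
$$h=2^{-J},\qquad \delta=h^{s+2},\qquad N=h^{-d},\qquad \eta=\sqrt N\,h^\gamma.$$
Then $\dim V_J\lesssim N$, the choice of $J$ in Condition \ref{cond} reads
$$\delta/\eps\simeq\sqrt N,$$
and the rate in Theorem \ref{main} is of order $J^3\eta$.

\subsection{Proof of Proposition \ref{gauss}}

Choose $\chi\in C_c^\infty(\OO)$ with $0\le\chi\le1$ and $\chi=1$ on $K$, and set
$$\zeta_\lambda=2^{-l(\gamma+d/2)}\chi\Phi_\lambda,\qquad e_\lambda(\psi)=2^{l(\gamma+d/2)}\langle T\psi,\Phi_\lambda\rangle .$$
Then $T\psi=\chi T\psi=\sum_\lambda e_\lambda(\psi)\zeta_\lambda$ in $L^2$. Since $1/u_0\in C^\alpha$ by (E2) in Section \ref{ell}, the map $T:C^\alpha_K\to C^\gamma_K$ is bounded, and (\ref{w2}) gives $\sup_\lambda\|e_\lambda\|_\BB<\infty$. Also $\sum_r\|\zeta_{l,r}\|\lesssim2^{-l(\gamma-d/2)}$ is summable in $l$. Hence, if $L$ is a white noise, an $L^2$ function, or a linear combination of these, the series
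$$T^*L=\sum_\lambda L(\zeta_\lambda)e_\lambda$$
almost surely converges absolutely in the closed span of the $e_\lambda$, which is a separable Banach space. For each $\psi$ we have $(T^*L)(\psi)=L(T\psi)$ almost surely. Thus $X=T^*\WW$ is the required version. \qed

\smallskip

Let $T_J^*L$ be the partial sum over $\lambda\in\Lambda$. We note for later use that
\begin{equation}\label{tail}
E\|(T^*-T_J^*)\WW\|_\BB\lesssim\eta,\qquad \|(T^*-T_J^*)q\|_\BB\lesssim h^\gamma\|q\|\quad(q\in L^2).
\end{equation}
The first bound is the tail of the sum above. For the second, the functional in question is $\psi\mapsto\langle\chi q,T\psi-P_JT\psi\rangle$, and $\|T\psi-P_JT\psi\|\lesssim h^\gamma\|\psi\|_{C^\alpha}$ by (\ref{w2}) and Parseval's identity.

\subsection{Proof of Theorem \ref{main}}

Steps I and II collect estimates for the forward map and the noise. Steps III and IV contain the integration by parts, and Step V passes from $u_f$ back to $f$. We always write $f=e^\ph$, and all bounds are uniform in $\ph\in\Theta$.

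\medskip

\textbf{Step I: The forward map and an approximate inverse of its derivative.}

\smallskip

Subtracting the equations for $u_f$ and $u_0$ gives
\begin{equation}\label{exact}
S_f(u_f-u_0)=(f-f_0)u_0,\qquad u_f-u_0\in H^{s+2}\cap H^1_0.
\end{equation}
By (E1), $\ph\mapsto S_f$ is a smooth map from $V_J$ to the isomorphisms $H^{s+2}\cap H^1_0\to H^s$. So (\ref{exact}) shows that $\ph\mapsto u_f$ is smooth from $V_J$ to $H^{s+2}$. Differentiating $S_fu_f=0$, we find that its derivative in direction $v\in V_J$ is
$$I_\ph v=S_f^{-1}(fu_fv).$$

We use the two norms
$$\|q\|_\delta=\|q\|+\delta\|q\|_{H^{s+2}},\qquad \|w\|_{-2}=\sup\{\langle w,q\rangle:q\in H^2\cap H^1_0,\ \|q\|_{H^2}\le1\}.$$
Let $K'=\supp\chi\cup\supp\ph_0$. For $v\in V_J$ and $w\in C^s_{K'}$,
\begin{equation}\label{wav}
\|v\|_{C^s}\lesssim|v|_a,\qquad |P_Jw|_a\lesssim J^2\|w\|_{C^s},\qquad \|w-P_Jw\|_{-2}\lesssim\delta\|w\|_{C^s}.
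\end{equation}
The first two bounds follow from (\ref{w1}) and (\ref{w2}), respectively. For the third, $w-P_Jw$ involves only interior wavelets once $J$ is large. So (\ref{w3}) and the Cauchy--Schwarz inequality give $\|w-P_Jw\|_{-2}^2\lesssim\sum_{l>J,r}2^{-4l}\langle w,\Phi_{l,r}\rangle^2$, and (\ref{w2}) applies.

By the first bound in (\ref{wav}), $\ph$ and $f$ stay in a fixed ball of $C^s$, so the elliptic estimates (E1), (E2) hold uniformly. For $w\in L^2$, $m\in C^2$ and $v\in V_J$ we then have
\begin{equation}\label{basic}
\|S_f^{-1}w\|\simeq\|w\|_{-2},\qquad \|mw\|_{-2}\lesssim\|m\|_{C^2}\|w\|_{-2},\qquad \|I_\ph v\|_{H^{s+2}}\lesssim|v|_a.
\end{equation}
The first relation follows from (E1) and Green's formula $\langle w,q\rangle=\langle S_f^{-1}w,S_fq\rangle$, $q\in H^2\cap H^1_0$. The second holds because multiplication by $m$ is bounded on $H^2\cap H^1_0$. The third follows from (E1) and $\|fu_fv\|_{H^s}\lesssim\|v\|_{C^s}$.

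The distance to the truth will be measured by
$$\rho=\rho(\ph)=1+\|u_f-u_0\|/\delta.$$
To invert $I_\ph$ approximately, we invert it at the truth and project onto $V_J$:
$$A\xi=P_J\Big(\frac{S_0\xi}{f_0u_0}\Big),\qquad \xi\in C^{s+2}_{K'}.$$
The linear map $A$ does not depend on $\ph$.

\begin{lemma}\label{fwd}
For $\ph\in\Theta$ and $\xi\in C^{s+2}_{K'}$ the following hold.

\smallskip

A) $\|u_f-u_0\|\simeq\|\ph-\ph_0\|_{-2}$ and $\|f-f_0\|\lesssim h^s\rho$.

\smallskip

B) $\|u_f-u_0\|_\delta\lesssim\delta\rho$ and $\|I_\ph(\ph-P_J\ph_0)\|_\delta\lesssim\delta\rho$.

\smallskip

C) $|A\xi|_a\lesssim J^2\|\xi\|_{C^{s+2}}$ and $\|I_\ph A\xi-\xi\|_\delta\lesssim J^2\delta\|\xi\|_{C^{s+2}}+h^s\rho\|\xi\|_{C^2}$.
\end{lemma}

\begin{proof}
A) We have $(f-f_0)u_0=m(\ph-\ph_0)$ with $m=u_0\int_0^1e^{t\ph+(1-t)\ph_0}dt$, and both $m$ and $1/m$ are bounded in $C^2$. So the first claim follows from (\ref{exact}) and (\ref{basic}). Since $u_f-u_0$ is bounded in $H^{s+2}$, (\ref{exact}) and the interpolation inequality (\ref{interp}) give
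$$\|f-f_0\|\lesssim\|u_f-u_0\|_{H^2}\lesssim(\delta\rho)^{s/(s+2)}\le h^s\rho.$$

B) Both functions are bounded in $H^{s+2}$, by (E2) and (\ref{basic}). The first has $L^2$-norm at most $\delta\rho$. For the second, (\ref{basic}), (\ref{wav}) and A) give
$$\|I_\ph(\ph-P_J\ph_0)\|\lesssim\|\ph-\ph_0\|_{-2}+\|\ph_0-P_J\ph_0\|_{-2}\lesssim\delta\rho.$$

C) The function $w=S_0\xi/(f_0u_0)\in C^s_{K'}$ satisfies $\|w\|_{C^s}\lesssim\|\xi\|_{C^{s+2}}$ and $\|w\|_\infty\lesssim\|\xi\|_{C^2}$. So (\ref{wav}) gives the first claim, and then (\ref{basic}) gives $\|I_\ph A\xi-\xi\|_{H^{s+2}}\lesssim J^2\|\xi\|_{C^{s+2}}$. As $S_f\xi=f_0u_0w-(f-f_0)\xi$, we also have
$$I_\ph A\xi-\xi=S_f^{-1}\big[fu_f(P_Jw-w)+(fu_f-f_0u_0)w+(f-f_0)\xi\big].$$
By (\ref{basic}) and (\ref{wav}), the first term in the bracket contributes $O(\delta\|\xi\|_{C^{s+2}})$ to the $L^2$-norm. By A) and B), the other two contribute $O(h^s\rho\|\xi\|_{C^2})$.
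\end{proof}

\medskip

\textbf{Step II: The size of the noise and posterior contraction.}

\begin{lemma}\label{noise}
The restriction of a white noise $\WW$ to $H^{s+2}$ has a linear version such that
$$|\WW(q)|\le M\sqrt N\,\|q\|_\delta\quad\text{for all }q\in H^{s+2},$$
where $M=M_\eps$ is a random variable with $EM^2\lesssim1$.
\end{lemma}

\begin{proof}
Let $Q$ be an open cube containing $\bar\OO$, let $(\tau_n:n\in\mathbb Z^d)$ be the real trigonometric basis of $L^2(Q)$, and let $\mathcal E$ be the extension operator of Section \ref{other}. For each $q$,
$$\WW(q)=\sum_n\langle\mathcal Eq,\tau_n\rangle_{L^2(Q)}\WW(\tau_n|_\OO)$$
in mean square. With weights $\omega_n=1+|hn|^{2s+4}$, and since $2s+4>d$,
$$\sum_n\omega_n\langle\mathcal Eq,\tau_n\rangle_{L^2(Q)}^2\lesssim\|q\|_\delta^2,\qquad E\sum_n\omega_n^{-1}\WW(\tau_n|_\OO)^2\le\sum_n\omega_n^{-1}\lesssim N.$$
By the Cauchy--Schwarz inequality the series almost surely converges for all $q$ at once, and defines the version sought.
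\end{proof}

We use this version in $Y=u_0+\eps\WW$; by Fubini's theorem the posterior is almost surely unaffected. By Markov's inequality and (\ref{tail}), the event
\begin{equation}\label{event}
\big\{M\le R,\ \ \|(T^*-T_J^*)\WW\|_\BB\le R\eta\big\}
\end{equation}
has probability $1-O(1/R)$ for $R\ge1$, uniformly in $\eps$. \emph{From now on we fix $R$ and a realisation of the data in this event.} Constants may depend on $R$ but not on the realisation. The symbol $\EE$ denotes expectation over a posterior draw $\ph$ and over any auxiliary randomness, with the data held fixed.

The posterior density $\pi$ of $\ph$ on $\Theta$ is proportional to $e^\ell$, where
$$\ell(\ph)=-\frac{\|u_f-u_0\|^2}{2\eps^2}+\frac{\WW(u_f-u_0)}{\eps}.$$
This function is smooth on $V_J$, by Step I and Lemma \ref{noise}. Introduce the residual
$$Z=Z_\ph=\eps^{-1}(u_f-Y)=\eps^{-1}(u_f-u_0)-\WW,$$
a linear functional on $H^{s+2}$. For $v\in V_J$ and $q\in H^{s+2}$, with $\partial_v$ the derivative in direction $v$, we have
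\begin{equation}\label{resid}
\partial_v\ell=-\eps^{-1}Z(I_\ph v),\qquad \partial_v[Z(q)]=\eps^{-1}\langle I_\ph v,q\rangle,\qquad |Z(q)|\lesssim\sqrt N\rho\,\|q\|_\delta.
\end{equation}

\begin{lemma}\label{contr}
We have $\EE\rho^2\lesssim J$.
\end{lemma}

\begin{proof}
We have $\eps^{-2}\|u_f-u_0\|^2\simeq N(\rho-1)^2$, while $\eps^{-1}|\WW(u_f-u_0)|\lesssim N\rho$ by Lemmas \ref{fwd}B and \ref{noise}. Hence there are constants $c,C>0$ with
$$-CN\rho^2\le\ell\le CN-cN\rho^2\quad\text{on }\Theta.$$
The box $(1-\delta)P_J\ph_0+\delta\Theta\subset\Theta$ has prior probability $\delta^{\dim V_J}$. On it $\|\ph-\ph_0\|_{-2}\lesssim\delta$ by (\ref{wav}), so $\rho\lesssim1$ by Lemma \ref{fwd}A. As $\log(1/\delta)\lesssim J$, it follows that $\int e^\ell d\Pi\ge e^{-C'NJ}$. Jensen's inequality now yields
\[
e^{cN\EE\rho^2}\le\EE e^{cN\rho^2}=\frac{\int e^{\ell+cN\rho^2}d\Pi}{\int e^\ell d\Pi}\le e^{CN+C'NJ}.\qedhere
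\]
\end{proof}

\medskip

\textbf{Step III: The flux through the boundary of the box.}

\smallskip

Let $v:\Theta\to V_J$ be a $C^1$ vector field and let $\nu$ be the outer normal of $\Theta$. By the divergence theorem and (\ref{resid}),
\begin{equation}\label{divthm}
\mathcal D(v):=\int_{\partial\Theta}\langle v,\nu\rangle\,\pi=\int_\Theta\big[\dv v-\eps^{-1}Z(I_\ph v)\big]\,\pi.
\end{equation}

\begin{lemma}\label{flux}
For every such field, $|\mathcal D(v)|\lesssim NJ\sup_{\ph\in\Theta}|v(\ph)|_a$.
\end{lemma}

\begin{proof}
Consider the radial field $v_0(\ph)=\ph-P_J\ph_0$. On the two faces where $\nu=\pm\Phi_\lambda$ we have $|\langle v,\nu\rangle|\le|v|_a\,a_\lambda$, whereas $\langle v_0,\nu\rangle\ge b\,a_\lambda$ by Condition \ref{cond}. Since $\pi\ge0$, this gives
$$|\mathcal D(v)|\le b^{-1}\sup_\Theta|v|_a\;\mathcal D(v_0).$$
Now $\dv v_0=\dim V_J$. So (\ref{divthm}), (\ref{resid}) and Lemmas \ref{fwd}B and \ref{contr} show that
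\[
\mathcal D(v_0)\lesssim N+\eps^{-1}\sqrt N\,\delta\,\EE\rho^2\lesssim NJ.\qedhere
\]
\end{proof}

\medskip

\textbf{Step IV: Rotating the residual into a white noise.}

\begin{proposition}\label{rot}
Let $\WW'$ be a white noise independent of $\ph$. Uniformly over all $1$-Lipschitz functions $G:\BB\to\RR$,
$$\big|\EE G(T_J^*Z)-\EE G(T_J^*\WW')\big|\lesssim J^3\eta.$$
\end{proposition}

\begin{proof}
The function $F(x)=G(\sum_{\lambda\in\Lambda}x_\lambda e_\lambda)$ on $\RR^\Lambda$ satisfies $|F(x)-F(y)|\lesssim\sum_\lambda|x_\lambda-y_\lambda|$. Its mollifications obey the same bound and converge to it uniformly. We may therefore replace $F$ by a smooth function with $|\partial_\lambda F|\lesssim1$ and with bounded second derivatives, whose size will play no role. For a functional $L$ we write $F[L]$ for the value of $F$ at $(L(\zeta_\lambda))_{\lambda\in\Lambda}$, and likewise for the derivatives of $F$.

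Take the version of $\WW'$ from Lemma \ref{noise}, with associated variable $M'$. For $0\le t\le\pi/2$ set
$$Z_t=Z\cos t+\WW'\sin t,\qquad \dot Z_t=\WW'\cos t-Z\sin t,\qquad \xi_t=\sum_{\lambda\in\Lambda}\partial_\lambda F[Z_t]\,\zeta_\lambda.$$
Then $F[\WW']-F[Z]=\int_0^{\pi/2}\dot Z_t(\xi_t)\,dt$. Fix $t$, write $\xi=\xi_t$ and $v=A\xi$, and split
\begin{equation}\label{split}
\EE\dot Z_t(\xi)=\EE\dot Z_t(\xi-I_\ph v)+\EE\dot Z_t(I_\ph v).
\end{equation}
It suffices to show that both terms are $O(J^3\eta)$, uniformly in $t$.

By (\ref{w1}) and $\gamma<s$ we have $\|\xi\|_{C^k}\lesssim\sum_{l\le J}2^{l(k-\gamma)}\lesssim h^{\gamma-k}$ for $k=s$ and $k=s+2$. As $\|\xi\|_{C^2}\le\|\xi\|_{C^s}$, Lemma \ref{fwd}C gives, for all values of $\ph$ and $\WW'$,
\begin{equation}\label{vb}
|v|_a\lesssim J^2h^\gamma/\delta,\qquad \|\xi-I_\ph v\|_\delta\lesssim J^2h^\gamma\rho.
\end{equation}
By (\ref{resid}) and Lemmas \ref{noise} and \ref{contr}, the first term in (\ref{split}) therefore satisfies
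$$\EE|\dot Z_t(\xi-I_\ph v)|\lesssim\sqrt N\,J^2h^\gamma\,\EE[(\rho+M')\rho]\lesssim J^3\eta.$$

In the second term we integrate by parts. Recall that $v=\sum_{\lambda\in\Lambda}\partial_\lambda F[Z_t]\,A\zeta_\lambda$, where the vectors $A\zeta_\lambda$ are constant, and put
$$\Gamma=\sum_{\lambda,\mu\in\Lambda}\partial_\mu\partial_\lambda F[Z_t]\,\langle I_\ph A\zeta_\lambda,\zeta_\mu\rangle.$$
First hold $\WW'$ fixed, so that $v$ is a smooth vector field on $\Theta$. The chain rule and (\ref{resid}) give $\eps\dv v=\Gamma\cos t$. Applying (\ref{divthm}) and averaging over $\WW'$, we obtain
$$\EE Z(I_\ph v)=\cos t\;\EE\Gamma-\eps\,\EE\mathcal D(v).$$
Next hold $\ph$ fixed. Applying the Gaussian formula (\ref{gibp}) to each product $\WW'(I_\ph A\zeta_\lambda)\,\partial_\lambda F[Z_t]$ and averaging over $\ph$, we obtain
$$\EE\WW'(I_\ph v)=\sin t\;\EE\Gamma.$$
In $\EE\dot Z_t(I_\ph v)$ the two multiples of $\EE\Gamma$ cancel, leaving $\eps\sin t\;\EE\mathcal D(v)$. By Lemma \ref{flux} and (\ref{vb}),
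\[
|\EE\dot Z_t(I_\ph v)|\lesssim\eps\cdot NJ\cdot J^2h^\gamma/\delta\simeq J^3\eta.\qedhere
\]
\end{proof}

\medskip

\textbf{Step V: Return to the potential, and the posterior mean.}

\smallskip

Let $\psi\in C^\alpha_K$. Testing (\ref{exact}) against the compactly supported function $\psi/u_0$ gives
$$\langle f-f_0,\psi\rangle=\langle u_f-u_0,S_f(\psi/u_0)\rangle=\langle u_f-u_0,T\psi\rangle-\langle u_f-u_0,(f-f_0)\psi/u_0\rangle.$$
We have $\eps^{-1}\|u_f-u_0\|\lesssim\sqrt N\rho$, and $\|f-f_0\|\lesssim h^s\rho\le h^\gamma\rho$ by Lemma \ref{fwd}A. Hence, with $X=T^*\WW$, the element
$$U=\eps^{-1}(f-f_0)-X$$
of $\BB$ satisfies $\|U-T^*Z\|_\BB\lesssim\eta\rho^2$. By (\ref{tail}) and (\ref{event}) also $\|T^*Z-T_J^*Z\|_\BB\lesssim\eta\rho$. Lemma \ref{contr} and (\ref{tail}) thus give
$$\EE\|U-T_J^*Z\|_\BB\lesssim J\eta,\qquad \EE\|T^*\WW'-T_J^*\WW'\|_\BB\lesssim\eta.$$
Since $T^*\WW'$ has law $\mathcal N_{f_0}$, Proposition \ref{rot} now implies
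\begin{equation}\label{final}
W_1\big(\mathcal L(U|Y),\mathcal N_{f_0}\big)\lesssim J^3\eta.
\end{equation}
For $\|\psi\|_{C^\alpha}\le1$ the map $x\mapsto x(\psi)$ is $1$-Lipschitz on $\BB$ and has mean zero under $\mathcal N_{f_0}$. So (\ref{final}) contains the bound
\begin{equation}\label{mean}
\|\eps^{-1}(\bar f-f_0)-X\|_\BB=\|\EE U\|_\BB\lesssim J^3\eta.
\end{equation}
Consequently (\ref{final}) remains true for $U-\EE U=\eps^{-1}(f-\bar f)$ in place of $U$.

These bounds hold on the event (\ref{event}), whose probability is arbitrarily close to one for large $R$, uniformly in $\eps$. As $J^3\eta\to0$, this proves (\ref{bvm}) with the stated rate. Finally, $X$ has law $\mathcal N_{f_0}$ under $P^Y_{f_0}$ for every $\eps$, so (\ref{mean}) and Slutsky's lemma give the convergence in law of $\eps^{-1}(\bar f-f_0)$. \qed

\section{Appendix}

\subsection{Classical elliptic estimates}\label{ell}

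Let $f\ge0$ and $\|f\|_{C^s}\le D$. The constants below depend only on $D,s,\OO$ and $g$.

\smallskip

(E1) \emph{For $k=0$ and $k=s$, the map $S_f:H^{k+2}\cap H^1_0\to H^k$ is an isomorphism, and $\|S_fq\|_{H^k}\simeq\|q\|_{H^{k+2}}$.}

\smallskip

Unique solvability and the bound $\|q\|_{H^{k+2}}\lesssim\|S_fq\|_{H^k}+\|q\|$ are Theorems 8.3, 8.12 and 8.13 of \cite{GT98}. The term $\|q\|$ is removed by Poincar\'e's inequality and $\|\nabla q\|^2\le-2\langle S_fq,q\rangle$.

\smallskip

(E2) \emph{Problem (\ref{pde}) has a unique solution $u_f$. It is strictly positive on $\bar\OO$, belongs to $C^t$ for every $t<s+2$, and satisfies $\|u_f\|_{C^2}+\|u_f\|_{H^{s+2}}\lesssim1$.}

\smallskip

Existence, uniqueness and H\"older regularity are Theorems 6.14 and 6.19 of \cite{GT98}. The maximum principles (Corollary 3.2 and Theorem 3.5 there) give $0<u_f\le\max g$, and the Schauder estimate (Theorem 6.6 there) then bounds the $C^2$-norm. The Sobolev bound follows from (E1), because $u_f=g-S_f^{-1}(S_fg)$.

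\subsection{Extension, interpolation and Gaussian integration by parts}\label{other}

If $Q$ is an open cube containing $\bar\OO$, there is a linear operator $\mathcal E$ which extends functions on $\OO$ to functions supported in a fixed compact subset of $Q$, and which is bounded for both the $L^2$- and the $H^{s+2}$-norms. It is obtained by multiplying the operator of \cite[Theorem 5.24]{AF03} by a cut-off function. Theorem 5.2 of \cite{AF03} gives
\begin{equation}\label{interp}
\|q\|_{H^2}\lesssim\|q\|^{s/(s+2)}\|q\|_{H^{s+2}}^{2/(s+2)},\qquad q\in H^{s+2}.
\end{equation}
Finally, let $(y_0,y_1,\dots,y_n)$ be a centred Gaussian vector, possibly degenerate, and let $\Psi\in C^1(\RR^n)$ have bounded gradient. Then (see, e.g., \cite{NP12})
\begin{equation}\label{gibp}
E[y_0\Psi(y_1,\dots,y_n)]=\sum_{i=1}^nE[y_0y_i]\,E[\partial_i\Psi(y_1,\dots,y_n)].
\end{equation}

\end{document}
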